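\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\title{Low rank parallel sampling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution on words has low rank if the matrices giving the joint law of two
adjacent blocks of letters have low rank. We show that every distribution of
polynomial rank on words of length $n$ can be sampled in $O(\log n)$ rounds of
polynomially many marginal queries. The algorithm merges pools of independent
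samples of two blocks into a pool of independent samples of their union, and
loses only a constant factor in doing so. It follows that matrix product states,
tree tensor networks with entries of arbitrary sign, Pfaffian point processes of
logarithmic cut rank, and the outputs of quantum logspace machines can all be
sampled in RNC. For quantum sources, we also give a version whose work is nearly
linear in $n$.
\end{abstract}

\section{Introduction}

This paper shows that, for distributions of polynomial rank, sampling reduces to
counting in polylogarithmic parallel time and polynomial work. When the rank is
witnessed by non-negative matrices, the distribution comes from a Markov chain
with polynomially many states, and the result is due to Teng \cite{Teng}. Here
cancellations are allowed, as they must be for quantum systems. The results are
stated in Section \ref{sec:11}, and Section \ref{sec:12} describes how the proofs
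are organized. The question behind this work, and what was known about it, are
discussed in Section \ref{sec:13}.

\subsection{Statement of main result}\label{sec:11}

Let $\Sigma$ be an alphabet with $q$ letters, let $V=\{1,\dots,n\}$ with
$n\geq2$, and let $\mu$ be a probability measure on $\Sigma^V$. For $I\subset V$,
we write $\mu_I$ for the marginal of $\mu$ on $\Sigma^I$. An algorithm accesses
$\mu$ through \emph{marginal queries}: it names $I$ and $x\in\Sigma^I$, and is
told $\mu_I(x)$. Queries are asked in \emph{rounds}, and the queries of a round may
only depend on the answers of earlier rounds.

A \emph{hierarchy} is a rooted binary tree $\HH$ whose nodes are subsets of $V$.
The root is $V$, the leaves are the singletons, and every internal node $I$ is
the disjoint union of its two children, denoted by $I'$ and $I''$. The
\emph{depth} of a node is its distance to the root, and the \emph{height} $h$ is
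the largest depth. Cutting intervals in halves gives a hierarchy of height
$\lceil\log_2n\rceil$.

\begin{defi}
The measure $\mu$ has \emph{rank at most $D$ along $\HH$} if, for every internal
node $I$, the matrix $\bigl(\mu_I(x,y)\bigr)_{x\in\Sigma^{I'},\,y\in\Sigma^{I''}}$
has rank at most $D$.
\end{defi}

\textsc{Example}. Suppose that $\mu(x)=u^{T}A_{1,x_1}\cdots A_{n,x_n}v$, where
the $A_{t,a}$ are $D\times D$ matrices, so that $\mu$ is computed by a
\emph{weighted automaton}. Then $\mu$ has rank at most $D$ along every hierarchy
made of intervals. Negative entries make this class much larger than that of
hidden Markov chains. For instance, the measure proportional to
$(1-\sum_ia_ib_i)^2$, on words $(a,b)\in\{0,1\}^{2m}$, has rank at most $(m+1)^2$.
The non-negative rank of its middle matrix is $2^{\Omega(m)}$ \cite{FMPTW}, so a
hidden Markov chain generating it needs exponentially many states.

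\begin{thm}[Low rank parallel sampling theorem]\label{thm:main}
Let $\mu$ have rank at most $D$ along a hierarchy $\HH$ of height $h$, and let
$0<\eps<1$. There is a randomized algorithm which, given $\HH$, $D$ and $\eps$,
makes $h+1$ rounds of marginal queries and outputs a word whose law is within
total variation distance $\eps$ of $\mu$. The total number of queries is at most
\[
N=nq+O\bigl(2^{12h}(D/\eps)^2\log^2(2D/\eps)\bigr).
\]
The other computations of a round take $O(\log N)$ parallel arithmetic steps on
$N^{O(1)}$ processors.
\end{thm}

When $h=O(\log n)$, this means $O(\log n)$ rounds and $\mathrm{poly}(n,q,D,1/\eps)$
work. The algorithm keeps a multiset of sample words at every node of $\HH$, and
works from the leaves to the root. At an internal node $I$, it uses the ratio
\begin{equation}\label{eq:r}
r_I(x,y)=\frac{\mu_I(x,y)}{\mu_{I'}(x)\,\mu_{I''}(y)},
\end{equation}
taken to be $0$ when the denominator vanishes, in the following way.

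\textbf{Merging algorithm}

\underline{Input}: multisets $\Pi'$ of words on $I'$ and $\Pi''$ of words on
$I''$, and parameters $K$ and $\Lambda$.

\underline{Step 1}. For all $x\in\Pi'$ and $y\in\Pi''$, compute
$g(x,y)=\min\{r_I(x,y),K\}/(2\Lambda)$. Abort if $\sum_{x\in\Pi'}g(x,y)>1$ for
some $y\in\Pi''$.

\underline{Step 2}. Independently, every $y\in\Pi''$ chooses $x\in\Pi'$ with
probability $g(x,y)$, and chooses nothing with the remaining probability.

\underline{Output}: for every $x$ chosen \emph{at least twice}, one word $(x,y)$,
where $y$ is uniform among the elements which chose $x$.

\begin{rem}$\,$
\begin{itemize}
\item The algorithm is never given a factorization of the matrices. The rank is
only used to bound the upper tail of $r_I$, and the algorithm works whenever this
tail is small, see Proposition \ref{prop:main}. In particular, it tolerates
measures which are only close to having low rank, see Remark \ref{rem:approx}.
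\item Some assumption on $\mu$ is necessary. For general measures, polynomially
many queries require $\widetilde\Omega(n^{1/3})$ rounds \cite{AGR}.
\end{itemize}
\end{rem}

We say that a family of distributions is \emph{sampled in RNC} if, on an input of
bit length $m$, it can be sampled within total variation distance $\eps$ in time
$\mathrm{polylog}(m/\eps)$ on $\mathrm{poly}(m,1/\eps)$ processors.

Let $T$ be a tree of maximal degree at most $3$ whose set of leaves is $V$. A
\emph{tensor network} on $T$ has an index in $\{1,\dots,D\}$ on every edge. Every
vertex carries a table of numbers, depending on the indices of the incident
edges and, at a leaf $i$, on the letter $x_i$. The value $F(x)$ of the network is
the sum, over all indices, of the product of the tables. Weighted automata and
matrix product states correspond to the case where $T$ is a path with leaves
attached.

\begin{cor}\label{cor:main}
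The following distributions are sampled in RNC.
\begin{enumerate}
\item The distribution proportional to $|F|^2$, where $F\not\equiv0$ is given by
a tensor network on a tree, with entries in $\mathbb Q(\mathrm i)$. The same
holds for the distribution proportional to $F$, if all values of $F$ are
non-negative.
\item The output of a quantum machine running in polynomial time and logarithmic
space, with intermediate measurements and a write-only classical output tape.
\item A Pfaffian point process on $V$, given by a rational kernel and a tree $T$,
such that the off-diagonal block of the kernel across every edge of $T$ has rank
$O(\log n)$. This includes determinantal processes whose kernel has this
property, whether or not it is symmetric.
\end{enumerate}
\end{cor}

Precise conventions for Points 2 and 3 are given in Section \ref{sec:32}. The
polynomial in Theorem \ref{thm:main} is large, but it can be much improved when
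the state of the system is available. A \emph{quantum source} of dimension $D$
consists of a $D\times D$ density matrix $\rho$, and of positive linear maps
$\Phi_{t,a}$ on Hermitian matrices, for $t\in V$ and $a\in\Sigma$, such that every
$\sum_a\Phi_{t,a}$ preserves the trace. It emits the word $x$ with probability
\[
\mu(x)=\tr\,\Phi_{n,x_n}\circ\dots\circ\Phi_{1,x_1}(\rho).
\]
This is the law of the record of a repeatedly measured quantum system. It is also
the law obtained by measuring a matrix product state in canonical form
\cite{PVWC}.

\begin{thm}\label{thm:linear}
Given $\rho$ and the matrices of the maps $\Phi_{t,a}$, the output of a quantum
source can be sampled within total variation distance $\eps$ in
$\mathrm{polylog}(nDq/\eps)$ parallel arithmetic steps, using a total of
$n\,(D^7+qD^4)\,\mathrm{polylog}(nDq/\eps)$ arithmetic operations.
\end{thm}

\subsection{Outline of the paper}\label{sec:12}

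\begin{itemize}
\item \underline{Section \ref{sec:2}}. Poisson pools are introduced in Section
\ref{sec:21}, and Section \ref{sec:22} explains why merging can avoid the loss of
rejection sampling. Section \ref{sec:23} analyzes the step where elements of one
pool choose elements of the other. The law of the merged pool is computed in
Section \ref{sec:24}, and merges are chained along the hierarchy in Section
\ref{sec:25}. No assumption on the rank is made in this section.
\item \underline{Section \ref{sec:3}}. In Section \ref{sec:31}, we bound the tail
of $r_I$ in terms of the rank and deduce Theorem \ref{thm:main}. Corollary
\ref{cor:main} is proved in Section \ref{sec:32}, and Theorem \ref{thm:linear} in
Section \ref{sec:33}.
\end{itemize}

\subsection{A question from parallel computation}\label{sec:13}

The classical reduction from sampling to counting \cite{JVV} draws one letter at
a time, and so takes $n$ rounds. Yet many counting problems are solved by
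determinants or matrix products, and therefore lie in NC. It is natural to ask
for which of them sampling lies in RNC. The question goes back to Mulmuley,
Vazirani and Vazirani \cite{MVV} in the case of perfect matchings, and was brought
forward again by Anari, Hu, Saberi and Schild \cite{AHSS}.

Positive answers are known under specific assumptions. They cover Markov chains
with polynomially many states \cite{Teng}, arborescences \cite{AHSS}, and measures
whose covariance remains bounded under all exponential tilts, such as symmetric
determinantal processes \cite{AHLVXY}. For arbitrary measures, Anari, Gao and
Rubinstein \cite{AGR} obtain $\widetilde O(n^{2/3})$ rounds, and this has been
lowered to $\widetilde O(n^{1/2})$ in \cite{ABC}. These two papers use conditional
marginals of single letters. One round of such queries answers a round of our
marginal queries, by the chain rule.

Iterated matrix product is perhaps the most basic counting algorithm in NC, and
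the results above do not give polylogarithmic time for it once signs are allowed.
Teng's method draws, in advance and for each time, a successor of every state, and
then composes these random maps. With signs there is no hidden state to draw. The
law of the future given the past is a vector, which takes exponentially many
values and need not forget its initial condition. Covariances need not be bounded
either, as is seen when all letters are equal. The standard samplers for tensor
networks \cite{FV} go through the sites one after the other. In the same way,
Watrous \cite{Watrous} places the decision problems of quantum logspace in
$\mathrm{NC}^2$, which gives the probability of any prescribed output but does not
produce a long output with the correct law. Theorem \ref{thm:main} answers the
question for this whole class. To our knowledge, no sampler with polylogarithmic
depth and polynomial work was available for it.

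Several ingredients have antecedents. Building particle populations from the
leaves of a tree is the principle of divide-and-conquer sequential Monte Carlo
\cite{Lindsten}, and weighting all pairs from two populations is used for
parallel smoothing of state space models in \cite{CCS}. These methods resample
with replacement, so that particles become dependent. Our merge uses every element
at most once and keeps the output independent. Drawing from a conditional law by
selecting among samples of the marginal, at a cost governed by the ratio
\eqref{eq:r}, is a standard tool of channel simulation \cite{HJMR}; see \cite{LE}
for a Poisson version. The bound of Section \ref{sec:31} uses a basis of maximal
volume, also known as a barycentric spanner \cite{AK}.

Let us also say what is not covered. The matrices attached to perfect matchings of
a planar graph can have rank exponential in $\sqrt n$, so our theorem does not
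decide whether these can be sampled in RNC.

\section{From pools of marginals to pools of the joint law}\label{sec:2}

Throughout this section, $\mu$ is an arbitrary probability measure on $\Sigma^V$,
$\HH$ is a hierarchy of height $h$, and $K\geq1$. For every internal node $I$, we
set
\[
\delta_I(K)=\mu_I\{(x,y):\,r_I(x,y)>K\}.
\]

\subsection{Notations}\label{sec:21}

Let $\alpha$ be a non-negative measure on a finite set, with total mass
$|\alpha|$. A \emph{pool of intensity $\alpha$} is a random multiset in which the
multiplicities of the values $x$ are independent Poisson variables with means
$\alpha(x)$. Two copies of the same value count as distinct elements. We use the
following standard facts, see \cite{Kingman}.
\begin{itemize}
\item Given the size of the pool, its elements are distributed as independent
samples of $\alpha/|\alpha|$.
\item (Marking.) Suppose that every element $x$ independently receives the mark
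$\ell$ with probability $p(x,\ell)$, and is discarded with the remaining
probability. Then the pairs $(x,\ell)$ form a pool of intensity
$\alpha(x)p(x,\ell)$. In particular, the elements carrying different marks form
independent pools.
\item If $|\alpha|\leq\Lambda$, the size exceeds $2\Lambda$ with probability at
most $e^{-\Lambda/3}$.
\end{itemize}

\subsection{Idea of the algorithm}\label{sec:22}

If $r_I\leq K$, a sample of $\mu_I$ can be obtained by rejection from about $K$
pairs of samples of $\mu_{I'}$ and $\mu_{I''}$. Repeating this along the hierarchy
costs $K^h$, which is only quasi-polynomial when $K$ is polynomial and
$h=\log_2n$. However, a word $y$ which does not suit one word $x$ is likely to
suit another. Indeed, the definition of $r_I$ gives
\begin{equation}\label{eq:sums}
\sum_x\mu_{I'}(x)\,r_I(x,y)\leq1,\qquad
\sum_y\mu_{I''}(y)\,r_I(x,y)=1\quad\text{if }\mu_{I'}(x)>0.
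\end{equation}
In a pool of about $\Lambda\gg K$ words $x$, the sum of the ratios $r_I(x,y)$ is
thus close to $\Lambda$, although single ratios may be as large as $K$. Offering
$y$ to all these words at once therefore wastes only a constant fraction of the
samples.

\textsc{Example}. Let $\mu_I$ be uniform on the diagonal of $\{1,\dots,D\}^2$, so
that $r_I(x,y)=D$ if $x=y$, and $0$ otherwise. Rejection sampling keeps one pair
out of $D$. A large pool contains about $\Lambda/D$ copies of every value, so each
$y$ can simply be handed to one of its copies.

Two points need care. The new pairs have to be independent, since they are merged
in their turn; this is the reason for working with Poisson pools. Moreover, a
bound on the rank does not bound $r_I$ pointwise. We have to truncate $r_I$ at
$K$, and since pools are larger than $K$, some of their elements may well be
affected. We shall see that truncation only removes a little mass from the
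intensity.

\subsection{The assignment step}\label{sec:23}

Let $\Pi'$ and $\Pi''$ be multisets, and let $g\geq0$ be a function of pairs of
values. The \emph{load} of a value $y$ is $S(y)=\sum_{x\in\Pi'}g(x,y)$. The
\emph{assignment step} aborts if some element of $\Pi''$ has load larger than $1$.
Otherwise, every $y\in\Pi''$ independently chooses $x\in\Pi'$ with probability
$g(x,y)$. We denote by $Y_x$ the multiset of elements which chose $x$.

Suppose that $\Pi''$ is a pool of intensity $\beta$. An \emph{ideal assignment} is
a family $(Y^*_x)_{x\in\Pi'}$ such that, conditionally on $\Pi'$, the $Y^*_x$ are
independent pools with intensities $y\mapsto\beta(y)g(x,y)$.

\begin{lem}\label{lem:assign}
Let $\Pi'$ and $\Pi''$ be independent pools of intensities $\alpha$ and $\beta$.
Let $0<\theta\leq1$ and $0<\xi\leq\theta/2$, and suppose that
\[
g(x,y)\leq\xi\quad\text{for all }x,y,\qquad
\sum_x\alpha(x)g(x,y)\leq1-\theta\quad\text{for all }y.
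\]
Then the assignment step can be coupled with an ideal assignment in such a way
that, with probability at least $1-2|\beta|e^{-\theta^2/(4\xi)}$, it does not
abort and $Y_x=Y^*_x$ for every $x\in\Pi'$.
\end{lem}

\begin{proof}
Fix a value $y$ and set $t=\theta/(2\xi)\geq1$. Since $tg\leq\theta/2$, and since
$e^u-1\leq u(1+\theta/2)$ for $0\leq u\leq\theta/2$, we have
\[
\log\EE\,e^{tS(y)}=\sum_x\alpha(x)\bigl(e^{tg(x,y)}-1\bigr)
\leq t\Bigl(1+\frac\theta2\Bigr)(1-\theta)\leq t\Bigl(1-\frac\theta2\Bigr).
\]
For $s>1$, we have $s\leq e^{s-1}\leq e^{t(s-1)}$. Therefore
\begin{equation}\label{eq:load}
\EE\bigl[S(y)\mathbf 1_{\{S(y)>1\}}\bigr]\leq e^{-t\theta/2}=e^{-\theta^2/(4\xi)}.
\end{equation}
Condition on $\Pi'$, and let $H$ be the set of values of load larger than $1$. Let
the elements of $\Pi''$ whose value is not in $H$ make their choices. By marking,
those choosing the different elements $x$ form independent pools, with intensities
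$\beta(y)g(x,y)\mathbf 1_{\{y\notin H\}}$. Add to these pools independent pools of
intensities $\beta(y)g(x,y)\mathbf 1_{\{y\in H\}}$. The result is an ideal
assignment.

The coupling succeeds unless $\Pi''$ meets $H$ or some element has been added.
The probability of this event is at most
\[
\EE\sum_{y\in H}\beta(y)\bigl(1+S(y)\bigr)
\leq2\sum_y\beta(y)\,\EE\bigl[S(y)\mathbf 1_{\{S(y)>1\}}\bigr],
\]
and \eqref{eq:load} concludes the proof.
\end{proof}

\subsection{Intensity of the merged pool}\label{sec:24}

Let $f(p)$ be the probability that a Poisson variable of mean $p/2$ is at least
$2$, and define
\[
\kappa=f(1)=1-\tfrac32e^{-1/2}=0.0902\dots
\]
We have $f(0)=0$ and $f'(p)=\frac p4e^{-p/2}$. Hence $f$ is convex on $[0,1]$, and
$f(p)/p^2=\frac14\int_0^1se^{-sp/2}\,ds$ is decreasing. It follows that
\begin{equation}\label{eq:f}
\kappa p^2\leq f(p)\leq\kappa p,\qquad 0\leq p\leq1.
\end{equation}

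\begin{lem}\label{lem:merge}
Let $I$ be an internal node and let $\Lambda\geq2K$. Let $\Pi'$ and $\Pi''$ be
independent pools of intensities $\Lambda\nu'$ and $\Lambda\nu''$, where
$\nu'\leq\mu_{I'}$ and $\nu''\leq\mu_{I''}$ pointwise. Then the output of the
merging algorithm can be coupled with a pool of intensity $\kappa\Lambda\nu$, so
that they coincide with probability at least $1-2\Lambda e^{-\Lambda/(8K)}$. The
measure $\nu$ satisfies $\nu\leq\mu_I$ and
\begin{equation}\label{eq:deficit}
1-|\nu|\leq(1-|\nu'|)+2(1-|\nu''|)+2\delta_I(K).
\end{equation}
\end{lem}

\begin{proof}
Write $r=r_I$ and $\tilde r=\min\{r,K\}$. Steps 1 and 2 of the merging algorithm
are the assignment step with $g=\tilde r/(2\Lambda)$. By \eqref{eq:sums}, Lemma
\ref{lem:assign} applies with $\theta=1/2$ and $\xi=K/(2\Lambda)$, and gives the
announced probability. It remains to compute the output of an ideal assignment.

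The pool $Y^*_x$ has intensity $\nu''(y)\tilde r(x,y)/2$. Its total mass is
$p(x)/2$, where
\[
p(x)=\sum_y\nu''(y)\,\tilde r(x,y)\leq1
\]
by \eqref{eq:sums}. Independently of the other elements of $\Pi'$, the element $x$
is thus kept with probability $f(p(x))$, and then receives a partner with law
$\nu''(y)\tilde r(x,y)/p(x)$. By marking, the output is a pool of intensity
$\kappa\Lambda\nu$, where
\[
\nu(x,y)=\nu'(x)\,\nu''(y)\,\tilde r(x,y)\,\frac{f(p(x))}{\kappa\,p(x)},
\]
and $\nu(x,y)=0$ if $p(x)=0$. The upper bound in \eqref{eq:f} yields
$\nu(x,y)\leq\mu_{I'}(x)\mu_{I''}(y)r(x,y)=\mu_I(x,y)$. The lower bound, together
with $p^2\geq1-2(1-p)$, yields
\[
|\nu|=\sum_x\nu'(x)\frac{f(p(x))}{\kappa}
\geq|\nu'|-2\sum_x\mu_{I'}(x)\bigl(1-p(x)\bigr).
\]
Finally, using both parts of \eqref{eq:sums},
\begin{align*}
\sum_x\mu_{I'}(x)\bigl(1-p(x)\bigr)
&=\sum_{x,y}\mu_{I'}(x)\bigl(\mu_{I''}(y)-\nu''(y)\bigr)r(x,y)
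+\sum_{x,y}\mu_{I'}(x)\nu''(y)(r-\tilde r)(x,y)\\
&\leq(1-|\nu''|)+\delta_I(K),
\end{align*}
which gives \eqref{eq:deficit}.
\end{proof}

\begin{rem}
Keeping every $x$ chosen at least once would replace $f$ by a concave function.
Words with small $p(x)$ would then be over-represented, and the inequality
$\nu\leq\mu_I$ could fail. This inequality is what controls the loads at the next
node.
\end{rem}

\subsection{Complete algorithm}\label{sec:25}

\underline{Input}: the hierarchy $\HH$, and parameters $K\geq1$ and $0<\eps<1$.

\underline{Initialization}: set $u=4nK/\eps$ and $\lambda=32K\log u$. For every
node $I$ of depth $j$, set $\Lambda_I=\lambda\kappa^{-j}$.

\underline{Step $j$, for $j=h,h-1,\dots,0$}

Treat all nodes $I$ of depth $j$ in parallel.
\begin{itemize}
\item If $I$ is a leaf, query the $q$ values of $\mu_I$, and draw a pool $\Pi_I$ of
intensity $\Lambda_I\mu_I$.
\item Otherwise, query $\mu_I(x,y)$ for all $x\in\Pi_{I'}$ and $y\in\Pi_{I''}$. The
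values $\mu_{I'}(x)$ and $\mu_{I''}(y)$ are known from the previous step. Let
$\Pi_I$ be the output of the merging algorithm, with $\Lambda=\Lambda_I/\kappa$.
\end{itemize}
Abort if some $\Pi_I$ has more than $2\Lambda_I$ elements.

\underline{End}: output a uniform element of $\Pi_V$. If $\Pi_V$ is empty or the
algorithm has aborted, output an arbitrary word.

\begin{prop}\label{prop:main}
Suppose that $\delta_I(K)\leq\eps\,3^{-h}/4$ for every internal node $I$. Then the
law of the output is within total variation distance $\eps$ of $\mu$. The
algorithm makes $h+1$ rounds of queries, and at most
$nq+4\lambda^2(2\kappa^{-2})^h$ queries in all.
\end{prop}

\begin{proof}
Consider the \emph{ideal algorithm}, which uses ideal assignments and never
aborts. Its multisets in disjoint subtrees are independent. By Lemma
\ref{lem:merge} and induction from the leaves, its multiset at node $I$ is a pool
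of intensity $\Lambda_I\nu_I$, with $\nu_I\leq\mu_I$.

Let $\delta=\eps\,3^{-h}/4$. If the subtree of $I$ has height at most $k$, then
$1-|\nu_I|\leq(3^k-1)\delta$. This holds at the leaves, and follows in general
from \eqref{eq:deficit}, since $3(3^{k-1}-1)+2=3^k-1$. In particular,
$|\nu_V|\geq1-\eps/4$. When the root pool is not empty, a uniform element has law
$\nu_V/|\nu_V|$. Both this law and $\mu$ dominate $\nu_V$, so their distance is at
most $\eps/4$.

We now couple the two algorithms from the leaves up, applying Lemma
\ref{lem:merge} to the ideal pools. Note that $u\geq8$, that
$\Lambda_I\geq\lambda\geq8K$, and that $\Lambda\mapsto\Lambda e^{-\Lambda/(8K)}$
decreases for $\Lambda\geq8K$. There are three ways to fail.
\begin{itemize}
\item One of the $n-1$ couplings fails. This has probability at most
$2n\lambda u^{-4}=16\,\eps\,u^{-3}\log u\leq\eps/4$.
\item An ideal pool has more than $2\Lambda_I$ elements. This has probability at
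most $2ne^{-\lambda/3}\leq2nu^{-10}\leq\eps/4$.
\item The ideal root pool is empty. This has probability at most
$e^{-\lambda/2}\leq\eps/4$.
\end{itemize}
Outside these events the two algorithms have the same output, which proves the
first statement.

Each step uses one round. The leaves account for $nq$ queries. There are at most
$2^j$ internal nodes of depth $j$, and each makes at most
$(2\lambda\kappa^{-j-1})^2$ queries. Summing over $0\leq j<h$ gives the bound.
\end{proof}

\section{Proofs and corollaries}\label{sec:3}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:31}

\begin{lem}\label{lem:rank}
If the matrix $(\mu_I(x,y))_{x,y}$ has rank at most $D$, there is a measure $Q$ on
$\Sigma^{I''}$, with $|Q|\leq D$, such that $\mu_I(x,y)\leq\mu_{I'}(x)Q(y)$ for all
$x,y$. Consequently, $\delta_I(K)\leq D/K$.
\end{lem}

\begin{proof}
When $\mu_{I'}(x)>0$, let $P_x=\mu_I(x,\cdot)/\mu_{I'}(x)$. These probability
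vectors span a space of dimension $d\leq D$. Choose $P_{x_1},\dots,P_{x_d}$
spanning a parallelepiped of maximal volume in this space. By Cramer's rule, every
$P_x$ is a linear combination of them with coefficients in $[-1,1]$. Hence
$P_x\leq Q$, where $Q=P_{x_1}+\dots+P_{x_d}$ has mass $d$.

It follows that $r_I(x,y)\leq Q(y)/\mu_{I''}(y)$ on the support of $\mu_I$. The
right-hand side has expectation at most $D$ under $\mu_{I''}$, and Markov's
inequality gives the second statement.
\end{proof}

Run the complete algorithm with $K=4\cdot3^hD/\eps$. By Lemma \ref{lem:rank}, the
assumption of Proposition \ref{prop:main} holds. Since $n\leq2^h$, we have
$\lambda=O\bigl(3^h(D/\eps)(h+\log(D/\eps))\bigr)$. Since
$9\cdot2\kappa^{-2}<2300<2^{12}$, the number of queries is as announced.

Within a round, the loads and the choices are obtained from prefix sums of the
table $g$, and the multisets $Y_x$ are obtained by sorting. A Poisson variable of
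mean $a$ may be replaced by a sum of $M$ Bernoulli variables of mean $a/M$, at a
cost $a^2/M$ in total variation, so that $M=N^{O(1)}$ is enough at the leaves.
All of this takes $O(\log N)$ parallel steps on $N^{O(1)}$ processors. Replacing
$\eps$ by $\eps/2$ to absorb the last error ends the proof of Theorem
\ref{thm:main}.\qed

\begin{rem}\label{rem:approx}
Suppose only that $\mu$ is within total variation distance $\eta$ of a probability
measure $\hat\mu$ of rank at most $D$ along $\HH$. The event
$\{\mu_I>2\hat\mu_I\}$ has $\mu_I$-probability at most $2\eta$, and the event
$\{\hat\mu_{I'}>2\mu_{I'}\}$ has $\mu_{I'}$-probability at most $\eta$. Outside
these events, Lemma \ref{lem:rank} applied to $\hat\mu$ gives
$r_I(x,y)\leq4Q(y)/\mu_{I''}(y)$. Thus $\delta_I(K)\leq3\eta+4D/K$. Taking
$K=32\cdot3^hD/\eps$, we see that Theorem \ref{thm:main} remains true, with queries
to $\mu$ itself, as soon as $\eta\leq\eps\,3^{-h}/24$.
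\end{rem}

\subsection{Proof of Corollary \ref{cor:main}}\label{sec:32}

The tree $T$ may be very unbalanced, so we first build a shallow hierarchy from
it.

\begin{lem}\label{lem:balance}
Let $T$ be a tree of maximal degree at most $3$ with set of leaves $V$. One can
construct in NC a hierarchy of height at most $\log_{3/2}n$ such that, for every
internal node $I$, the sets $I'$ and $I''$ are separated by an edge of $T$.
\end{lem}

\begin{proof}
Let $I\subset V$ with $|I|\geq2$. We claim that some edge of $T$ leaves at most
$2|I|/3$ elements of $I$ on each side. If not, orient every edge towards the side
containing more than $2|I|/3$ elements, and consider a sink. It is not a leaf,
since $2|I|/3>1$. So $I$ is covered by at most three branches, each containing
fewer than $|I|/3$ elements, which is impossible.

Such an edge is found by testing all edges in parallel. Split $I$ along it, and
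repeat on both parts.
\end{proof}

By Theorem \ref{thm:main}, it now suffices to check two things in each case: the
rank along this hierarchy is polynomial, and marginal queries can be answered in
NC. The answers are rational numbers of polynomial length. Rounding down the
probabilities used by the algorithm to $O(\log(N/\eps))$ binary digits changes the
law of the output by $O(\eps)$, so arithmetic steps can be replaced by Boolean
ones.

\underline{Point 1}. Doubling every index turns a network for $F$ into a network
for $|F|^2=F\overline F$, with $D^2$ in place of $D$. We may therefore assume that
$\mu$ is proportional to $F$.

Cut $T$ along an edge. Fixing the index of this edge factorizes $F$, so the matrix
of $\mu$ with respect to the two sides has rank at most $D$. The matrix
$(\mu_I(x,y))_{x,y}$ is obtained from such a matrix by summing rows and summing
columns, so it also has rank at most $D$.

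Up to normalization, $\mu_I(x)$ is the value of the network in which the tables of
the leaves outside $I$ are summed over their letter. Parallel tree contraction
\cite{MR} evaluates it with $O(\log n)$ stages of products of tensors of polynomial
size. After clearing denominators, all intermediate numbers have polynomial
length. The normalization is the case $I=\emptyset$.

\underline{Point 2}. We use the following convention. On an input of length $m$,
the whole memory of the machine, including its classical control, consists of
$s=O(\log m)$ qubits, and the machine runs for $n=\mathrm{poly}(m)$ steps. Each
step is a quantum instrument whose outcome is $0$, $1$ or blank, and non-blank
outcomes are appended to the output. The Kraus operators have entries in
$\mathbb Q(\mathrm i)$, and can be written down from the input in logarithmic
space.

The sequence of outcomes is then emitted by a quantum source of dimension $2^s$.
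Its law is computed by a weighted automaton with matrices of size $4^s$, so that
Point 1 applies. Blanks are deleted by a prefix sum.

\underline{Point 3}. The kernel is a skew-symmetric matrix $A$ with two rows and
two columns for each element of $V$, such that the random set $X\subset V$
satisfies $\mathbb P(S\subset X)=\Pf(A_S)$ for all $S$. We identify $X$ with a word
of $\{0,1\}^V$. For $z\in\{0,1\}^I$, let $J_z$ be the block diagonal matrix with
the block $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ at the zeros
of $z$, and null blocks elsewhere. By inclusion-exclusion,
\[
\mu_I(z)=(-1)^{\#\{i:\,z_i=0\}}\Pf(A_I-J_z),
\]
and Pfaffians are computable in NC \cite{MSV}.

Write $z=(x,y)$, and let $k=O(\log n)$ bound the rank of the block of $A$ between
$I'$ and $I''$. The $2$-form associated to $A_I-J_z$ is
\[
\omega=\omega'_x+\omega''_y+\sum_{j=1}^ka_j\wedge b_j.
\]
Here $\omega'_x$ and the $1$-forms $a_j$ only involve coordinates of $I'$, while
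$\omega''_y$ and the $b_j$ only involve those of $I''$. The $a_j$ and $b_j$ do not
depend on $z$. The Pfaffian is the top coefficient of
\[
e^{\omega}=e^{\omega'_x}\wedge e^{\omega''_y}\wedge
\bigwedge_{j=1}^k(1+a_j\wedge b_j).
\]
Expanding the last product writes $\mu_I(x,y)$ as a sum of $2^k$ terms, each of
which is a function of $x$ times a function of $y$. The rank is thus at most
$2^k=n^{O(1)}$.

Finally, a determinantal process with kernel $(L_{ij})$ is Pfaffian, with blocks
$\bigl(\begin{smallmatrix}0&L_{ij}\\-L_{ji}&0\end{smallmatrix}\bigr)$. Across an
edge of $T$, the rank of this kernel is the sum of the ranks of the two
off-diagonal blocks of $L$.\qed

\subsection{Nearly linear work for quantum sources}\label{sec:33}

This section proves Theorem \ref{thm:linear}. We make two changes to the
algorithm. Every block is started from a slightly depolarized state, which bounds
the ratio pointwise and makes truncation unnecessary. The assignment step is then
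repeated with small batches, so that almost no element is lost.

Let $\HH$ be obtained by cutting intervals in halves, $I'$ being the left half of
$I$. Set $h=\lceil\log_2n\rceil$ and $\gamma=1/(12h)$. For $x\in\Sigma^I$, let
$\Phi_x$ be the composition, in chronological order, of the maps $\Phi_{t,x_t}$ for
$t\in I$. The map $\Phi_I=\sum_x\Phi_x$ is the composition of the maps
$\sum_a\Phi_{t,a}$, and preserves the trace. Define density matrices, from the root
down, by
\[
\sigma_V=\rho,\qquad\sigma_{I'}=\sigma_I,\qquad
\sigma_{I''}=(1-\gamma)\,\Phi_{I'}(\sigma_I)+\frac\gamma D\,\mathrm{Id},
\]
and probability measures by $Q_I(x)=\tr\Phi_x(\sigma_I)$. Note that $Q_V=\mu$.

Fix an internal node $I$. When $Q_{I'}(x)>0$ and $Q_{I''}(y)>0$, set
\[
\rho_x=\frac{\Phi_x(\sigma_I)}{Q_{I'}(x)},\qquad
r(x,y)=\frac{\tr\Phi_y(\rho_x)}{Q_{I''}(y)},
\]
and set $r(x,y)=0$ otherwise.

\begin{lem}\label{lem:quantum}
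We have $Q_I(x,y)=Q_{I'}(x)Q_{I''}(y)r(x,y)$, and
\[
r(x,y)\leq\frac D\gamma,\qquad
\sum_xQ_{I'}(x)r(x,y)\leq\frac1{1-\gamma},\qquad
\sum_yQ_{I''}(y)r(x,y)=1\ \text{ if }Q_{I'}(x)>0.
\]
\end{lem}

\begin{proof}
In the order of positive semi-definite matrices,
\[
\rho_x\preceq\mathrm{Id}\preceq\frac D\gamma\,\sigma_{I''},\qquad
\sum_xQ_{I'}(x)\rho_x=\Phi_{I'}(\sigma_I)\preceq\frac1{1-\gamma}\,\sigma_{I''}.
\]
Applying the positive functional $\tr\circ\,\Phi_y$ gives the two inequalities. It
also shows that $\tr\Phi_y(\rho_x)=0$ when $Q_{I''}(y)=0$. The two identities then
follow from $Q_I(x,y)=Q_{I'}(x)\tr\Phi_y(\rho_x)$ and
$\tr\Phi_{I''}(\rho_x)=1$.
\end{proof}

Let $L=c\log(nD/\eps)$, where $c$ is a large absolute constant, and let
$\lambda=8D\gamma^{-4}L$. At a node $I$ of depth $j$, we aim at a pool of intensity
$\Lambda_IQ_I$, where $\Lambda_I=\lambda(1-6\gamma)^{-j}$. Since
$(1-6\gamma)^h\geq1/2$, we have $\lambda\leq\Lambda_I\leq2\lambda$. At the leaves,
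pools are drawn directly. At an internal node, we proceed as follows.

\textbf{Merging in batches}

\underline{Input}: independent pools of intensities $\Lambda Q_{I'}$ and
$\Lambda Q_{I''}$, where $\Lambda=\Lambda_I/(1-6\gamma)$.

\underline{Initialization}. Set $m=\lceil\gamma^{-1}\log(1/\gamma)\rceil$ and, for
$0\leq k<m$,
\[
a_k=\frac{\Lambda\,e^{-\gamma k}}{1+5\gamma},\qquad C_k=(1+3\gamma)\,a_k.
\]
Keep every element of the first pool with probability $1/(1+5\gamma)$, and call the
kept elements \emph{active}. Send every element of the second pool to batch $k$
with probability $\gamma C_k/\Lambda$. This is possible because
$\gamma/(1-e^{-\gamma})\leq1+\gamma$, whence
\[
\sum_k\gamma C_k\leq\frac{(1+3\gamma)(1+\gamma)}{1+5\gamma}\,\Lambda\leq\Lambda.
\]

\underline{Step $k$, for $0\leq k<m$}. Perform the assignment step between the
active elements and batch $k$, with $g=r/C_k$. Every $x$ chosen at least once is
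paired with a uniform element of $Y_x$, and stops being active.

\underline{End}: keep every pair independently with probability
$\Lambda_I/\bigl(a_0(1-e^{-\gamma m})\bigr)$. This number is at most $1$, since
$e^{-\gamma m}\leq\gamma$ and $(1-6\gamma)(1+5\gamma)\leq1-\gamma$.

Suppose first that all assignments are ideal. By marking, the batches are
independent pools of intensities $\gamma C_kQ_{I''}$. By Lemma \ref{lem:quantum},
the pool $Y^*_x$ has intensity $\gamma Q_{I''}(y)r(x,y)$, and its mass is $\gamma$
whatever $x$ is. So at each step, an active element is paired with probability
$1-e^{-\gamma}$, and its partner has law $Q_{I''}(y)r(x,y)$. By marking again, the
elements active at the beginning of Step $k$ form a pool of intensity
$a_kQ_{I'}$, independent of batch $k$, and the output is a pool of intensity
$\Lambda_IQ_I$.

We now apply Lemma \ref{lem:assign} to Step $k$. Since $\gamma\leq1/12$, Lemma
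\ref{lem:quantum} gives
\[
\sum_xa_kQ_{I'}(x)\,g(x,y)\leq\frac1{(1+3\gamma)(1-\gamma)}\leq1-\gamma.
\]
Moreover, $e^{-\gamma k}\geq\gamma$ for $k<m$, so that $C_k\geq\gamma\lambda/2$ and
$g\leq2D/(\gamma^2\lambda)$. We may thus take $\theta=\gamma$ and
$\xi=2D/(\gamma^2\lambda)=\gamma^2/(4L)$, for which $\theta^2/(4\xi)=L$. At each
node, the masses of the batches add up to at most $2\lambda$. Hence, over the whole
hierarchy, the true and ideal algorithms differ with probability at most
$4n\lambda e^{-L}$.

We abort if a pool has more than $4\lambda$ elements, and otherwise output a
uniform element of the root pool. In the ideal algorithm, this element has law
exactly $\mu$ when the pool is not empty. The total variation error is therefore at
most
\[
4n\lambda e^{-L}+2ne^{-2\lambda/3}+e^{-\lambda},
\]
which is at most $\eps/2$ when $c$ is large enough. The remaining $\eps/2$ covers
the generation of Poisson variables. Their means are at most $2\lambda$, and they
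are drawn by inverting a distribution function truncated at $O(\lambda)$.

It remains to count operations. The maps $\Phi_I$ are computed from the leaves up,
and the states $\sigma_I$ from the root down, at a total cost $O(n(qD^4+D^6))$.
Every element of a pool stores the $D^2\times D^2$ matrix of its map $\Phi_x$, and
pointers to its two halves. Creating it costs $O(D^6)$ operations, including the
computation of $\rho_x$ or of the functional $\tr\circ\,\Phi_x$. A ratio $r(x,y)$
then costs $O(D^2)$ operations. Since every $y$ lies in at most one batch, there
are $O(\lambda^2)$ ratios at each node. Up to polylogarithmic factors, the total is
\[
n\,(qD^4+\lambda D^6+\lambda^2D^2),\qquad
\text{with }\lambda=O\bigl(D\log^4n\,\log(nD/\eps)\bigr).
\]
There are $h$ levels of $m=O(h\log(2h))$ steps, and each step takes
polylogarithmic parallel time. The output word is read off by following the
pointers down from the root. This proves Theorem \ref{thm:linear}.\qed

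\end{document}
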